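# Canonical Quantization of the Algebraically Special Sector of Gravity in the Self-Dual Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiemann and Kastrup solved the constraints of spherically symmetric gravity in terms of one functional $Q$ of the Ashtekar connection. We remove the symmetry assumption. On an open set of connections on $S^1\times S^2$ we construct a two-parameter family $W_{M,J}$ of exact solutions of the Hamilton–Jacobi equations of full vacuum gravity, for any cosmological constant $\Lambda$. For $\Lambda=0$ one has $W_{M,0}=4M^2Q$, where the extended $Q$ is the length of a closed geodesic in a complex four-dimensional Finsler space determined by the connection. Near any closed analytic spherical slice of the Schwarzschild interior with nonzero twist, the family generates all algebraically special initial data, including those of slowly rotating Kerr black holes. This sector has a four-dimensional reduced phase space. With a nonlocal operator ordering modelled on that of Thiemann and Kastrup, the functionals $\exp(iW_{M,J})$ solve the unreduced quantum constraints, and the spherical physical states extend to connections without symmetry.

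## 1 Introduction

Ashtekar's variables [1] make the constraints of general relativity polynomial, yet few exact solutions are known in the connection representation. For spherically symmetric fields, Thiemann and Kastrup [2] showed that the states belonging to nondegenerate metrics are the functions of

$$Q_{TK}=-i\int dx\,\frac{A_2B^2+A_3B^3}{\big((A_2)^2+(A_3)^2\big)(B^1)^2}.\tag{1.1}$$

Here $A_I$ and $B^I$ are the reduced connection and magnetic field. The conjugate observable is $P=4M^2$, where $M$ is the mass. The result rests on the fact that $PQ_{TK}$ solves the reduced Hamilton–Jacobi equations.

Later work identified the variable conjugate to $M$ as a Killing time [3, 4], added charge and a cosmological constant [5], and treated all two-dimensional dilaton theories [6] as well as the loop representation [7]. All of it stays within the reduced model. Explicit results on nonspherical modes are perturbative, from [8] to the third-order expansion of an implicit reduced Hamiltonian in [9].

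Without symmetry, the standard explicit solutions are the loop states of [10], which have degenerate metrics, and the Kodama state [11]. The latter needs $\Lambda\neq0$, and its self-dual Weyl curvature vanishes. We know of no earlier exact Hamilton–Jacobi functional of the unreduced connection that describes a Schwarzschild black hole. Such functionals are constructed below.

Let $A$ be an $sl(2,\mathbb C)$ connection on a 3-manifold $\Sigma$, with covariant differential $D$ and curvature $F$. Let $E$ be the $sl(2,\mathbb C)$-valued 2-form dual to the densitized triad. In the normalization of [2] the Liouville form is

$$\Theta=\frac1{2\pi i}\int_\Sigma{\rm tr}(E\wedge\delta A).\tag{1.2}$$

We call $E$ nondegenerate if its three components are pointwise independent. Then $F=X(E)$ defines an endomorphism $X$ of the Lie algebra, and the Gauss, vector and scalar constraints read [12]

$$DE=0,\qquad {\rm tr}(E\wedge i_vF)=0\ \ \text{for all vectors }v,\qquad {\rm tr}\,X=-\Lambda .\tag{1.3}$$

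The second equation says that $X$ is self-adjoint. The third becomes polynomial after multiplication by $\det E$. The trace-free part of $X$ is the self-dual Weyl curvature. We work in the complex phase space throughout.

Section 2 defines the algebraically special sector. Section 3 fixes the function spaces and states the main result, Theorem 3.1.

Section 4 contains the construction. Every connection near a spherical one determines a four-parameter family of complex spheres $x=f(\zeta,\bar\zeta)$, each carrying two functions $k$ and $\beta$. For $\Lambda=0$ the extension of (1.1) is

$$Q[A]=\oint ds\,\Big(\frac1{4\pi}\int_{S^2}\frac{\beta\;d\Omega}{\sqrt{k\,\partial_sf}}\Big)^{-2},\tag{1.4}$$

evaluated on the closed curve of spheres that makes it stationary.

Section 5 proves that the construction exhausts the sector near the background. The symplectic form there is $2\,dM\wedge dT+dJ\wedge d\vartheta$, where $T$ is a time and $\vartheta$ a twist angle. Section 6 treats the quantum constraints. A second variation is computed in the appendix.

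Several ideas are borrowed. The Kodama state corresponds to the Lagrangian submanifold of solutions whose self-dual Weyl curvature vanishes (see [13]). We replace "vanishes" by "is algebraically special", the condition defining the spaces of Plebański and Robinson [14]. The local normal forms that appear in our proofs are classical for such metrics [14, 15]. Our spheres are modelled on Newman's good cuts [16], whose complex world lines generate shear-free congruences at null infinity and on horizons [17, 18]. Here the cuts lie in a complexified Cauchy surface and depend on the connection alone.

## 2 Definition of the sector

Let $L$ be a line subbundle of the spinor bundle, and $(o,\iota)$ a unimodular frame with $o\in L$. In this frame we write

$$A=\begin{pmatrix}A^0/2&A^-\\A^+&-A^0/2\end{pmatrix},$$

and likewise for $F$ and $E$. Then

$$\begin{aligned}
&F^\pm=dA^\pm\mp A^0\wedge A^\pm,\qquad F^0=dA^0+2A^-\wedge A^+,\\
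&(DE)^\pm=dE^\pm\mp A^0\wedge E^\pm\pm A^\pm\wedge E^0,\\
&(DE)^0=dE^0+2A^-\wedge E^+-2A^+\wedge E^-,\\
&{\rm tr}(E\wedge\delta A)=\tfrac12E^0\wedge\delta A^0+E^+\wedge\delta A^-+E^-\wedge\delta A^+ .
\end{aligned}\tag{2.1}$$

A change of frame that preserves $L$ rescales $A^+,F^+,E^+$ by a common factor and adds a multiple of $F^+$ to $F^0$. The change $o\to o+\xi\iota$ moves $L$ and gives

$$A^+\to A^++d\xi-\xi A^0-\xi^2A^-,\qquad F^+\to F^+-\xi F^0-\xi^2F^-,\qquad F^0\to F^0+2\xi F^-.\tag{2.2}$$

**Definition 2.1.** A nondegenerate solution $(A,E)$ of (1.3) is *special* with respect to $L$ if, for some function $\psi$,

$$F^+=\psi E^+,\qquad A^+\wedge E^+=0.\tag{2.3}$$

The first condition makes $o$ a repeated principal spinor. The second is the pull-back to $\Sigma$ of the condition that $o$ be geodesic and shear-free. By the Goldberg–Sachs theorem [19], the data on any slice of a vacuum spacetime of type II or D are special.

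If $F^+=\psi E^+$, self-adjointness of $X$ forces

$$F^0=\psi_0E^0+2\kappa E^+,\qquad F^-=\psi E^-+\kappa E^0+\nu E^+,\qquad {\rm tr}\,X=2\psi+\psi_0,\tag{2.4}$$

for some functions $\psi_0,\kappa,\nu$.

We next record the spherical fields. Let $\zeta$ be a stereographic coordinate on $S^2$, and put

$$\theta=\frac{d\zeta}{1+|\zeta|^2},\qquad\Gamma=\frac{\bar\zeta d\zeta-\zeta d\bar\zeta}{1+|\zeta|^2},\qquad d\theta=\Gamma\wedge\theta,\qquad d\Gamma=2\bar\theta\wedge\theta=i\,d\Omega .$$

We write $\langle\,\cdot\,\rangle$ for the mean over the unit sphere. Let $L_*$ be the radial line field, spanned by $(1,\zeta)$. In the corresponding unitary frame a spherical connection is

$$A^+=p(x)\theta,\qquad A^0=\Gamma+h(x)dx,\qquad A^-=-q(x)\bar\theta .$$

In the variables of [2], $h=iA_1$, $\sqrt2\,p=A_3+iA_2$, $\sqrt2\,q=A_3-iA_2$ and $B^1=pq-1$. If $p\ne0$, rescaling $o$ by $p^{-1/2}$ gives

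$$A^+=\theta,\qquad A^0=\Gamma-g\,dx,\qquad A^-=-pq\,\bar\theta,\qquad g:=\frac1p\frac{dp}{dx}-h.\tag{2.5}$$

Since $g=(B^2-iB^3)/(A_3+iA_2)$, for periodic fields with $pq\neq0,1$ we have

$$\oint\frac{g\,dx}{(1-pq)^2}=Q_{TK}+\frac12\oint\frac{dB^1}{(B^1)^2(1+B^1)}.\tag{2.6}$$

The last term is a locally constant winding term, and it vanishes for real $B^1$.

Given $M$ and $\Lambda$, define

$$a(r)=\frac M{r^2}-\frac{\Lambda r}3,\qquad b(r)=\frac{2M}r+\frac{\Lambda r^2}3 .$$

With subscripts denoting derivatives, these satisfy

$$b_r=-2a,\qquad a_r=-\frac b{r^2},\qquad \frac{2a}r+a_r=-\Lambda,\qquad r-\frac a{a_r}=\frac{3M}b.\tag{2.7}$$

The self-dual connection and 2-forms of the metric $-(1-b)du^2+2\,du\,dr+r^2d\Omega^2$ are

$$\begin{aligned}
A^+&=\theta,& A^0&=\Gamma-a\,du,& A^-&=-(1-b)\bar\theta,\\
E^+&=r\,du\wedge\theta,& E^0&=du\wedge dr-r^2d\Gamma,& E^-&=r\big((1-b)du-2dr\big)\wedge\bar\theta .
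\end{aligned}\tag{2.8}$$

Indeed, (2.1) gives $DE=0$ and $X={\rm diag}(a/r,\,a_r,\,a/r)$. The connection (2.5) is the pull-back of (2.8) under

$$b(r(x))=1-pq,\qquad du=g\,dx/a .\tag{2.9}$$

## 3 The phase space and the main result

Fix a real angle $\vartheta_*$. Let $\Sigma\cong S^1\times S^2$ be the quotient of $\mathbb R\times S^2$ by

$$\gamma:(x,\zeta)\mapsto(x+1,e^{i\vartheta_*}\zeta),$$

where the rotation also acts on spinors. "Periodic" will mean invariant under $\gamma$.

For noninteger $j$, let $\mathcal B(\epsilon,j)$ be the Banach space of periodic fields whose coefficients are bounded holomorphic maps from the strip $|{\rm Im}\,x|<\epsilon$ to the Hölder space $C^j(S^2)$. No symmetry is imposed. A *dipole* is a complex spherical harmonic with $l=1$.

**Definition 3.1.** A *background* consists of a mass $M_*\neq0$, a periodic analytic spherical connection $A_*$, and a periodic analytic solution $r(x)$ of (2.9). Its triad $E_*$ is given by (2.8). The background is *admissible* if

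i) the functions $p,g,r,a,b$ and $m:=1-b-2r_u$ have no real zeros, and

ii) the Euler–Lagrange equation of

$$\mathcal J[\varphi]=\oint\frac{du}{b^2}\Big\langle\Big(r\varphi_u+\Big(\frac{ar}b+\frac{b\,r_u}{ar}\Big)\varphi\Big)^2+(b-1+r_u)\,\varphi^2\Big\rangle\tag{3.1}$$

has no nonzero periodic dipole-valued solution.

Condition i) makes $E_*$ nondegenerate. Both conditions hold automatically for black hole interiors.

**Lemma 3.1.** *Let $M_*>0$ and $\Lambda$ be real. Let $r=r(u)>0$ be a real-analytic periodic spacelike slice of (2.8) on which $b>1$ and $a\neq0$. Then it is admissible for every $\vartheta_*$. For $\Lambda=0$ this covers every such slice of the region $r<2M_*$.*

*Proof:* Take $x$ proportional to $u$, and $p=1$. The induced metric has $uu$-component $-m>0$, so i) holds. Moreover

$$b-1+r_u=\tfrac12\big((b-1)-m\big)>0 .$$

Thus $\mathcal J$ is positive definite on real $\varphi$. The real and imaginary parts of a periodic solution are again solutions, so $\mathcal J$ vanishes on both, and both are zero. □

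**Theorem 3.1.** *Fix an admissible background with $\vartheta_*\notin2\pi\mathbb Z$, and a sufficiently small $\epsilon>0$. On a neighbourhood of $(A_*,M_*,0)$ in $\mathcal B(\epsilon,\frac{13}2)\times\mathbb C^2$ there is a holomorphic function $W_{M,J}[A]$ with the following properties.*

*i) For fixed $M$ and $J$,*

$$\delta W_{M,J}=\frac1{2\pi i}\int_\Sigma{\rm tr}\big(E_{M,J}[A]\wedge\delta A\big),\tag{3.2}$$

*where $E_{M,J}[A]\in\mathcal B(\frac\epsilon4,\frac72)$ depends holomorphically on $(A,M,J)$. The pair $(A,E_{M,J}[A])$ is nondegenerate, solves all the constraints (1.3), and is special. Its self-dual Weyl curvature vanishes nowhere.*

*ii) For spherical $A$ one has $W_{M,0}=\oint r^2g\,dx$, with $r$ given by (2.9). If $\Lambda=0$, then $W_{M,0}=4M^2Q$ for all $A$, with $Q$ given by (1.4). On spherical connections $Q$ equals (2.6).*

*iii) Let $(A,E)$ be special with respect to $L$. If $A$ is sufficiently close to $A_*$, and $(E,L)$ is sufficiently close to $(E_*,L_*)$ in $\mathcal B(\frac\epsilon4,\frac72)$, then $E=E_{M,J}[A]$ for exactly one $(M,J)$ near $(M_*,0)$.*

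*iv) Put $T=\frac12\partial_MW$ and $\vartheta=\partial_JW$. On the manifold of data in i), the functions $M,J,T,\vartheta$ have independent differentials, and*

$$d\Theta=2\,dM\wedge dT+dJ\wedge d\vartheta .\tag{3.3}$$

*For $\vartheta_*\in2\pi\mathbb Z$, parts i) and ii) hold with $J=0$.*

## 4 Construction of the functional

### 4.1 Step 1: The good cuts of a connection

We use the frame in which $A_*$ has the form (2.5). A *cut* consists of a complex function $x=f$ on $S^2$ and a line field $o+\xi\iota$ along its graph. Components are taken in the frame $(o+\xi\iota,\iota)$, and $f^*$ denotes pull-back to $S^2$. A cut is *good* if

$$G_1:=f^*F^+=0,\qquad G_2:=f^*A^+\wedge f^*(i_{\partial_x}F^+)=0.\tag{4.1}$$

Near the background $f^*A^+$ has no zeros. On a good cut we can therefore define functions $k$ and $\beta$ by

$$f^*(i_{\partial_x}F^+)=k\,f^*A^+,\qquad f^*F^0=\beta\,d\Gamma.\tag{4.2}$$

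They do not depend on the choice of frame adapted to the line field.

Put $y(x)=\int_0^xg\,dx$, using the background $g$, and $Y=y\circ f$. Define $\eth$ and $\bar\eth$ by

$$dY=\eth Y\,\theta+\bar\eth Y\,\bar\theta,\qquad d\xi-\Gamma\xi=\eth\xi\,\theta+\bar\eth\xi\,\bar\theta .$$

The background curvature is $F^+=dy\wedge\theta$, $F^0=b\,d\Gamma$, $F^-=m\,dy\wedge\bar\theta$. For $A=A_*$, (2.2) therefore gives

$$\begin{aligned}
f^*F^+&=(\bar\eth Y-2b\xi+m\xi^2\eth Y)\,\bar\theta\wedge\theta,\\
f^*A^+&=(1+\eth\xi+\xi\eth Y)\,\theta+\big(\bar\eth\xi+\xi\bar\eth Y+(1-b)\xi^2\big)\bar\theta,\\
f^*(i_{\partial_x}F^+)&=g\,(\theta-m\xi^2\bar\theta),\qquad\qquad f^*F^0=(b-m\xi\eth Y)\,d\Gamma,
\end{aligned}\tag{4.3}$$

with $g,b,m$ evaluated at $x=f$.

**Lemma 4.1.** *Let $A$ be near $A_*$, let $|{\rm Im}\,s|\le3\epsilon/4$, and let $\varphi$ be a small dipole. There is exactly one good cut near $(f,\xi)=(s,0)$ in $C^{13/2}$ for which the $l\le1$ part of $Y$ is $y(s)+\varphi$. It depends holomorphically on $(A,s,\varphi)$.*

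*These cuts form a complex 4-manifold $\mathcal H_A$, whose tangent space is the kernel of the linearization $\mathcal D$ of $(G_1,G_2)$. The transpose $\mathcal D^t:C^{9/2}\to C^{7/2}$ is injective, and its range is the annihilator of $\ker\mathcal D$.*

*Proof:* Hölder spaces are Banach algebras. Taylor expansion in $x$ therefore shows that substituting $x=f$ is a holomorphic operation. Thus $(G_1,G_2)$ is a holomorphic function of $(A,f,\xi)$ with values in $C^{11/2}$.

By (4.3), its linearization at $(A_*,s,0)$ is, up to nonzero factors,

$$(\delta Y,\delta\xi)\mapsto(\bar\eth\,\delta Y-2b\,\delta\xi,\ \bar\eth\,\delta\xi).$$

The two operators $\bar\eth$ are the Dolbeault operators of $\mathcal O$ and $\mathcal O(2)$ on $\mathbb{CP}^1$, and both are surjective. The first has the constants as its kernel. The kernel of the second consists of the holomorphic vector fields, that is, of the $\bar\eth\varphi$ with $\varphi$ a dipole. Hence the linearization is surjective, and its kernel is parametrized by the $\delta Y$ with $l\le1$. The implicit function theorem gives the cuts, uniformly in $s$ by periodicity and compactness.

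At the background, the statement on $\mathcal D^t$ is the Fredholm alternative for an elliptic operator. Injectivity and the codimension 4 of the range persist under small perturbations. The range always lies in the annihilator of $\ker\mathcal D$, which also has codimension 4, so the two agree. □

### 4.2 Step 2: Two functionals of a closed curve

Consider a periodic curve $(s,\varphi(s))$ in $\mathcal H_A$ close to $\varphi=0$. A dot denotes $\partial_s$. We determine $r(s,\zeta)$ and $e(s)$ from

$$a(r)=k\dot f/e,\qquad\langle\beta/b(r)\rangle=1,\tag{4.4}$$

and define

$$S_M=\oint e\,\big(3M-\langle r\beta\rangle\big)\,ds .\tag{4.5}$$

For given $e$, the first equation of (4.4) fixes $r$, because $a_r\neq0$. By (2.7), the $e$-derivative of the integrand in (4.5) is then $3M(1-\langle\beta/b\rangle)$. So the second equation says that the integrand is stationary in $e$.

At the background $e=g/a$ solves this equation. There the $e$-derivative of $\langle\beta/b\rangle$ is nonzero, because $a$, $a_r$ and $b_r$ are. Hence $e$ and $r$ are well defined and holomorphic. The integrand of $S_M$ is homogeneous of degree one in the velocity of the curve.

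Now pull all fields back by $\Phi(s,\zeta)=(f_s(\zeta),\zeta)$, keeping the same letters, and put $\tau=e\,ds$. Equations (4.1), (4.2), (4.4) and (4.5) give

$$F^+=a(r)\,\tau\wedge A^+,\qquad S_M=3M\oint\tau-\frac1{4\pi i}\int r\,\tau\wedge F^0 .\tag{4.6}$$

The second functional is a monodromy. On each good cut, solve $f^*A^+\wedge dw_0=0$ for a map $w_0:S^2\to\mathbb{CP}^1$ near the identity. If $w_0$ is represented by the line $o+\xi_0\iota$ in the unitary frame, the linearized operator is $\bar\eth\xi_0$. As in Lemma 4.1, there is a unique solution whose $l=1$ part vanishes, and it is holomorphic in all parameters.

Along the curve we then have $A^+=\sigma_0(dw_0-V\,ds)$, where $V$ is linear in the velocity. Equation (4.6) implies $A^+\wedge dA^+=0$, that is, $dw_0\wedge dV\wedge ds=0$. So for each $s$, $V$ is a holomorphic vector field on $\mathbb{CP}^1$. In this way $V$ defines a holomorphic $sl(2,\mathbb C)$ connection on $\mathcal H_A$.

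Compose $w_0$ with the inverse of the Möbius flow of $V$. The resulting map $w$ satisfies $A^+\wedge dw=0$. Under $\gamma$ it changes by a Möbius transformation close to the rotation through $\vartheta_*$. Since $\vartheta_*\notin2\pi\mathbb Z$, the two fixed points are distinct, and we move them to $0$ and $\infty$. Then

$$A^+=\sigma\,dw,\qquad w\circ\gamma=e^{i\vartheta}w .\tag{4.7}$$

This defines $\vartheta$, near $\vartheta_*$, as a holomorphic functional of $A$ and the curve. If $\vartheta_*\in2\pi\mathbb Z$, we omit $w$ and $\vartheta$, and set $J=0$ and $\rho=0$ in what follows.

### 4.3 Step 3: The stationary curve

Let $H^n$ be the space of periodic dipole-valued holomorphic functions on $|{\rm Im}\,s|<\epsilon/2$ that are bounded together with $n$ derivatives.

**Lemma 4.2.** *For $(A,M,J)$ near $(A_*,M_*,0)$, the functional $S_M+J\vartheta$ has exactly one small stationary point $\varphi\in H^2$. It depends holomorphically on $(A,M,J)$.*

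*Proof:* The integrand of $S_M$ is holomorphic in $(A,M,s,\varphi,\dot\varphi)$. The variation of the holonomy of $V$ is the integral of its parallel-transported curvature, contracted with the velocity and with $\delta\varphi$. Hence the Euler–Lagrange expression of $S_M+J\vartheta$ is a holomorphic function of $(A,M,J,\varphi)$ with values in $H^0$.

The appendix shows that, for $A=A_*$,

$$S_{M_*}[\varphi]=S_{M_*}[0]-3M_*\,\mathcal J[\varphi]+O(\varphi^3).\tag{4.8}$$

Thus $\varphi=0$ is stationary at the background, and the linearized equation is that of $\mathcal J$. For small $\epsilon$ it is a regular second-order linear ordinary differential equation on the closed strip. It has no nonzero periodic solution, so variation of constants shows that its operator is an isomorphism $H^2\to H^0$. The implicit function theorem applies. □

We define

$$W_{M,J}[A]:=\text{the value of }S_M+J\vartheta\text{ on this stationary curve.}\tag{4.9}$$

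Both functionals are invariant under reparametrization. The curve is therefore stationary in all four directions of $\mathcal H_A$.

### 4.4 Step 4: The triad and the constraints

We continue with the pulled-back fields of any periodic curve. Let $\chi$ be a periodic 1-form and $\rho$ a periodic 2-form, both rescaling inversely to $A^+$. Suppose that

$$\tau\wedge(F^0+a_r\,\chi\wedge A^+)=0,\qquad A^+\wedge\rho=0,\qquad d(\sigma\rho)=0 .\tag{4.10}$$

Put $J(\rho)=\frac1{2\pi}\int_{S^2}w\sigma\rho$. This does not depend on $s$, because $w\sigma\rho$ is closed. Define

$$\begin{aligned}
E^+&=r\,\tau\wedge A^+,\qquad E^0=\tau\wedge dr-\chi\wedge A^+,\\
E^-&=\rho-r\,\tau\wedge A^--\tfrac12\big(d\chi+A^0\wedge\chi+a\,\tau\wedge\chi\big).
\end{aligned}\tag{4.11}$$

**Lemma 4.3.** *We have $(DE)^+=(DE)^0=0$. Every variation of the pulled-back fields, with $\delta e$ depending on $s$ only, that preserves $F^+=a\tau\wedge A^+$ and the form of (4.7) satisfies*

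$$\delta S_M+J(\rho)\,\delta\vartheta=\frac1{2\pi i}\int{\rm tr}(E\wedge\delta A).\tag{4.12}$$

*Proof:* Substitution into (2.1) gives

$$(DE)^+=-r\,\tau\wedge F^+,\qquad (DE)^0=\chi\wedge(F^+-a\tau\wedge A^+)-2A^+\wedge\rho .$$

Both vanish.

To compute $\delta S_M$, we may replace the integral in (4.6) by

$$I=\int r\,\tau\wedge F^0+\chi\wedge(F^+-a\,\tau\wedge A^+),$$

since the added term has zero variation. The coefficient of $\delta r$ in $\delta I$ vanishes by (4.10). By (4.10) and (2.7), the $\delta\tau$ term is $3M\int\delta\tau\wedge F^0/b$. By (4.4) this equals $12\pi iM\oint\delta\tau$, so it cancels the variation of $3M\oint\tau$ in $S_M$. After an integration by parts, the $\delta A$ terms of $\delta I$ are $-2\int{\rm tr}(E\wedge\delta A)$, with $E$ taken at $\rho=0$. This proves (4.12) for $\rho=0$.

For the remaining term, (4.7) and (4.10) give

$$\rho\wedge\delta A^+=\sigma\rho\wedge d\,\delta w=d(\delta w\,\sigma\rho).$$

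The form $\delta w\,\sigma\rho$ is independent of the chart on $\mathbb{CP}^1$, so it is regular at $w=\infty$. Under $\gamma$ it changes by $i\,\delta\vartheta\,w\sigma\rho$. Stokes' theorem on $[0,1]\times S^2$ yields $\int\rho\wedge\delta A^+=2\pi i\,J(\rho)\,\delta\vartheta$. □

**Lemma 4.4.** *A curve is stationary for $S_M+J\vartheta$ if and only if one can choose $\chi$ and $\rho$ in (4.10), with $J(\rho)=J$, so that $E$ satisfies the Gauss and vector constraints. In that case*

$$\delta W_{M,J}=\frac1{2\pi i}\int{\rm tr}(E\wedge\Phi^*\delta A).\tag{4.13}$$

*Proof:* Vary the original connection by $\delta A$ and the cuts by arbitrary $(\delta f,\delta\xi)$. The pulled-back connection changes by

$$\Phi^*\delta A+\delta f\,\Phi^*(i_{\partial_x}F)+D\lambda ,$$

where $\lambda$ is $\delta\xi\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ plus a term proportional to $\delta f$. The right side of (4.12) then equals the right side of (4.13) plus

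$$\frac1{2\pi i}\int\Big(\delta f\;{\rm tr}\big(E\wedge\Phi^*(i_{\partial_x}F)\big)-{\rm tr}(\lambda\,DE)\Big)=:\oint K_s(\delta f,\delta\xi)\,ds .$$

If the Gauss and vector constraints hold, then $K_s=0$. Lemma 4.3, applied to variations through good cuts, gives both stationarity and (4.13).

Conversely, suppose that the curve is stationary. Let $\chi$ be the multiple of $\bar\theta$ that solves the first equation of (4.10). Choose a smooth function $c(|\zeta|)$ equal to $0$ for $|\zeta|<\frac12$ and to $1$ for $|\zeta|>2$, and put

$$\rho=-iJ\,\frac{dc\wedge dw}{\sigma w^2}.$$

This form is regular and periodic, and it satisfies (4.10). Since $\int_{S^2}dc\wedge dw/w=2\pi i$, it has $J(\rho)=J$.

By stationarity and Lemma 4.3, $K_s$ annihilates $\ker\mathcal D$ for every $s$. Its densities lie in $C^{7/2}$. By Lemma 4.1, $K_s$ lies in the range of $\mathcal D^t$.

Now add $\mu_1ds+\mu_2A^+$ to $\chi$. This preserves (4.10). By the computation of $\delta I$, it changes $\int{\rm tr}(E\wedge\delta A)$ by

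$$-\tfrac12\,\delta\!\int(\mu_1\,ds\wedge F^++\mu_2\,A^+\wedge F^+),$$

with $\mu_1,\mu_2$ held fixed. For arbitrary cuts one has

$$ds\wedge F^+=ds\wedge G_1,\qquad A^+\wedge F^+=ds\wedge\big(A^+(\partial_s)\,G_1-\dot f\,G_2\big).$$

As $\dot f\neq0$, we can thus change $K_s$ by any element of the range of $\mathcal D^t$. Exactly one pair $\mu_1,\mu_2\in C^{9/2}$ makes $K_s=0$. Since $\mathcal D^t$ is a holomorphic family of injective Fredholm operators, this pair is holomorphic in $s$ and in the parameters. It is periodic by uniqueness.

The vanishing of $K_s$ gives $(DE)^-=0$, hence $DE=0$, and then the vector constraint for $v=\partial_s$. Finally, drag all fields along a periodic vector field $v$ tangent to the spheres. This preserves $\tau$, the equations (4.6) and (4.7), and the values of $S_M$ and $\vartheta$. The connection changes by $i_vF$ plus a gauge transformation. So (4.12) gives $\int{\rm tr}(E\wedge i_vF)=0$ for every such $v$, which is the rest of the vector constraint. □

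*Proof of Theorem 3.1 i):* For each $\zeta$, the map $s\mapsto f_s(\zeta)$ is holomorphic and uniformly close to the identity. It therefore has a holomorphic inverse on $|{\rm Im}\,x|<\epsilon/4$. We use it to push $E$, $\tau$, $r$ and the line field forward to the real slice. All the equations above persist by analytic continuation. For each $\zeta$, Cauchy's theorem moves the contour in (4.13) to real $x$. This proves (3.2).

For the background, take the round spheres with $\tau=du$, $\chi=2r^2\bar\theta$ and $\rho=0$. Then (4.11) reproduces (2.8). By Lemma 4.4, $E_{M_*,0}[A_*]=E_*$, so $E_{M,J}[A]$ is nondegenerate nearby.

It remains to check the scalar constraint. Equations (4.6) and (4.11) give

$$F^+=\frac ar\,E^+,\qquad A^+\wedge E^+=0,\qquad\tau\wedge E^+=0 .$$

So (2.4) holds with $\psi=a/r$. Equations (4.10) and (4.11) give

$$a_r\,\tau\wedge E^0=\tau\wedge F^0\neq0,$$

and hence $\psi_0=a_r$. By (2.7),

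$${\rm tr}\,X=\frac{2a}r+a_r=-\Lambda .$$

The trace-free part of $X$ has eigenvalues $(1,1,-2)\,M/r^3$, which are nonzero. □

*Proof of Theorem 3.1 ii):* Any spherical $A$ near $A_*$ is a pull-back of (2.8) with mass $M$. Lemma 4.4, with $\chi=2r^2\bar\theta$ and $\rho=0$, shows that the round spheres form its stationary curve for $J=0$. Hence

$$W_{M,0}=\oint(3M-rb)\,\frac{g\,dx}a=\oint r^2g\,dx .$$

Now let $\Lambda=0$, with $A$ arbitrary. Equations (4.4) become $r^2=Me/(k\dot f)$ and $\langle r\beta\rangle=2M$. Therefore

$$e=4M\big\langle\beta\,(k\dot f)^{-1/2}\big\rangle^{-2},\qquad S_M=M\oint e\,ds .$$

This is $4M^2$ times the length (1.4). For round spheres of a spherical connection, $k\dot f=g$ and $\beta=1-pq$, which gives (2.6). □

**Example.** Let $\Lambda=0$ and $\vartheta_*=0$, and take

$$A^+=\theta,\qquad A^0=\Gamma-g\,dx,\qquad A^-=-(1-\beta)\bar\theta .$$

Here $g$ and $\beta$ are functions of all three coordinates, close to their background values. Assume that they are invariant under the rotations by $\pi$ about three orthogonal axes. The round spheres are good cuts. No nonzero dipole is invariant under these rotations, so by uniqueness the stationary curve is $\varphi=0$. Thus

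$$Q=\oint dx\,\big\langle\beta/\sqrt g\,\big\rangle^{-2}.$$

## 5 Why four observables?

The spherical theory has two observables. We now show that the special sector has exactly two more.

*Proof of Theorem 3.1 iii):* Take components in a frame adapted to the given $L$.

*The cuts.* Solve $f^*F^+=0$ with $\langle Y\rangle=y(s)$. At the background the linearized operator is $\bar\eth$ on functions, so the implicit function theorem gives a family $f_s$. By (2.3), $A^+\wedge F^+=0$. Contracting this with $\partial_x$ and pulling back gives $G_2=0$, so the cuts are good.

The uniqueness arguments of Lemmas 4.1 and 4.2 also apply with Hölder index $\frac72$ and on a narrower strip. Our cuts therefore form a periodic curve in $\mathcal H_A$ close to $\varphi=0$. We pull back by its map $\Phi$.

*The functions $r$ and $e$.* For any $M$ near $M_*$, define $r$ by $\psi=a(r)/r$. The scalar constraint gives $\psi_0=a_r$, and so

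$$\psi_0-\psi=-\frac{3M}{r^3},\qquad d\psi=(\psi_0-\psi)\frac{dr}r .$$

Define $\tau=e\,ds$ by $E^+=r\tau\wedge A^+$. At this stage $e$ may depend on $\zeta$.

Put $Z=F-\psi E$. The Bianchi identity and the Gauss law give $DZ=-d\psi\wedge E$. By (2.1), (2.3) and (2.4), the $+$ and $0$ components of this equation reduce to

$$A^+\wedge E^0=-\frac{dr}r\wedge E^+,\qquad d(rZ^0)=0.\tag{5.1}$$

Inserting the first equation into $(DE)^+=0$ leaves $de\wedge ds\wedge A^+=0$. So on each sphere $e$ is a holomorphic function of $w\in\mathbb{CP}^1$, and it depends on $s$ only.

*The mass.* On each sphere,

$$rZ^0=-3M\,E^0/r^2=3M\,F^0/b(r).$$

The second equation of (5.1) therefore shows that $\langle\beta/b\rangle$ is independent of $s$. Under a change of $M$ we have $r\propto M^{1/3}$, so this number is proportional to $M^{-2/3}$. Choose $M$ near $M_*$ to make it $1$. Then (4.4) holds.

*The parameter $J$.* By (5.1), $A^+\wedge(E^0-\tau\wedge dr)=0$. Hence $E^0=\tau\wedge dr-\chi\wedge A^+$ for a unique $\chi$ in the span of $ds$ and $\bar\theta$. Since $\psi_0=a_r$, this $\chi$ satisfies the first equation of (4.10).

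Define $\rho$ by the last line of (4.11). Both $E$ and the form (4.11) with $\rho=0$ satisfy $(DE)^0=0$, so $A^+\wedge\rho=0$.

Drag the fields along a vector field $v$ tangent to the spheres. Then $\int{\rm tr}(E\wedge\delta A)$ vanishes by the constraints. It also vanishes for the form with $\rho=0$, by Lemma 4.3. Subtracting gives

$$\int\sigma\rho\wedge d\big(v(w)\big)=0$$

for all $v$ of small support. Hence $d(\sigma\rho)=0$.

All of (4.10) now holds, and $J:=J(\rho)$ is small. By Lemma 4.4 the curve is stationary for $S_M+J\vartheta$. It is thus the curve of Lemma 4.2, and (4.13) gives $E=E_{M,J}[A]$.

The proof of iv) shows that $\partial_ME$ and $\partial_JE$ are linearly independent. This gives the uniqueness of $(M,J)$. □

*Proof of Theorem 3.1 iv):* By stationarity we may differentiate (4.9) at fixed $\varphi$ and $e$. Thus $\partial_JW$ is the angle $\vartheta$ of (4.7). At fixed $a(r)$ one has $\partial_Mr=1/b$, so

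$$\partial_MW=\oint e\,\big(3-\langle\beta/b\rangle\big)ds=2\oint\tau .$$

Hence $T=\oint\tau$. By (3.2),

$$\Theta=dW-2T\,dM-\vartheta\,dJ,$$

which gives (3.3).

For independence, we vary $A$ at the background with $(M,J)=(M_*,0)$ fixed. Replacing $g$ by $g+ta$, with $p$ and $q$ unchanged, changes $T$ by $t$ and leaves $\vartheta$ fixed. Next pull the background back by $(x,\zeta)\mapsto(x,e^{itx}\zeta)$. The criterion of Lemma 4.4 is preserved, with $\rho=0$, and $w=e^{itx}\zeta$. So $\vartheta$ changes by $t$ while $T$ stays fixed. The $A$-gradients of $T$ and $\vartheta$, which are proportional to $\partial_ME$ and $\partial_JE$, are therefore independent. □

Differentiating the constraints with respect to $M$ and $J$ shows that these gradients annihilate every change of $A$ generated by a constraint. The quotient of the sector by the null directions of (3.3) has the coordinates $(M,T,J,\vartheta)$. As for the Kodama state, the null directions include chiral gravitational waves as well as gauge transformations.

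Two real families make the meaning of the observables concrete.

First, let $\Lambda=0$, and let $r=r(u,\zeta)$ be a nonspherical slice of the Schwarzschild interior near the background, with period $T$ in $u$. Lemma 4.4 applies to the cuts $u={\rm const}$, with $\chi=2r^2\bar\theta$ and $\rho=0$. It gives $Q[A]=T/4M$. So (1.4) recovers the Killing time, in units of the mass, from the connection on any such slice.

Second, take the interior of a slowly rotating Kerr black hole, with any $\Lambda$, near a background of Lemma 3.1. Identify points under a time translation combined with a rotation. The data on nearby analytic slices are special, so by iii) they are generated by some $W_{M,J}$. By (3.3), $J$ is the momentum conjugate to the twist angle.

## 6 The physical states

The method of [2] is to impose constraints linear in the momenta, and to order the original constraints with these standing on the right. Theorem 3.1 makes this possible without symmetry. We set $\hbar=1$ and define $\hat E$ on holomorphic functionals by

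$$\delta\Psi=\frac1{2\pi}\int{\rm tr}(\hat E\Psi\wedge\delta A).$$

For any $\Lambda$, the operators

$$\hat E-E_{M,J}[A]=e^{iW_{M,J}}\,\hat E\,e^{-iW_{M,J}}$$

commute, and their joint kernel is spanned by $\exp(iW_{M,J})$. Each polynomial constraint vanishes at $E=E_{M,J}[A]$. By Taylor's formula it is a sum of terms that each contain a factor $E-E_{M,J}[A]$. With that factor on the right, it annihilates $\exp(iW_{M,J})$.

For $\Lambda=0$ and $J=0$, one ordering serves all masses at once. Define $E_Q$ by $E_{M,0}=4M^2E_Q$. Choose a spherical variation $\alpha$ whose directional derivative $\partial_\alpha Q$ is nonzero at $A_*$. Let $\hat Q$ act by multiplication, and put

$$\hat P=-i\,(\partial_\alpha Q)^{-1}\partial_\alpha,\qquad\hat\phi=\hat E-E_Q\hat P .\tag{6.1}$$

**Theorem 6.1.** *Let $\Lambda=0$. On a neighbourhood of $A_*$, the smeared operators $\hat\phi$ commute with each other and with $\hat Q$ and $\hat P$, and $[\hat Q,\hat P]=i$. Their joint kernel consists exactly of the holomorphic functionals $\Psi(Q[A])$. The unreduced Gauss, vector and scalar constraints have an ordering that annihilates all these functionals. Restriction to spherical connections is injective on them and yields the states of [2] that are holomorphic near $Q[A_*]$.*

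*Proof:* The map $A\mapsto(Q[A],\ A\bmod\mathbb C\alpha)$ is a local biholomorphism. Take a product of balls in these coordinates. Then $\hat P=-i\,\partial/\partial Q$. Smeared with a variation $v$, the operator $\hat\phi$ becomes

$$\partial_v-\frac{\partial_vQ}{\partial_\alpha Q}\,\partial_\alpha,$$

which is the constant vector field $v\bmod\mathbb C\alpha$ on the second factor. The commutators and the kernel follow.

The Gauss and vector constraints are linear in $E$ and vanish on $E_Q$. They are therefore unchanged when $\hat E$ is replaced by $\hat\phi$.

The polynomial scalar constraint is $H(E,E)$, where $H$ is a symmetric bilinear form with coefficients linear in $F$. Theorem 3.1 gives $H(E_Q,E_Q)=0$. Hence

$$\hat H=H\big(\hat E+E_Q\hat P,\ \hat\phi\big),\tag{6.2}$$

with $\hat\phi$ acting first, has the classical symbol $H(E,E)$ and annihilates every $\Psi(Q)$.

The last statement follows from Theorem 3.1 ii), since $Q$ is not constant on spherical connections. □

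The states $\int dP\,\tilde\Psi(P)e^{iPQ}$, with $\tilde\Psi\in L^2(\mathbb R)$ of compact support, are entire in $Q$ and dense in $L^2(\mathbb R,dQ)$. Because restriction is injective, the scalar product of [2] can be taken over for their extensions. The completion is the physical Hilbert space of [2], with $\hat Q$ and $\hat P$ self-adjoint.

## 7 Conclusions

The functional of Thiemann and Kastrup is the restriction of an exact Hamilton–Jacobi functional of full vacuum gravity. The property that makes their model solvable is algebraic speciality, which can be kept when all symmetry is dropped. Near a black hole interior, each connection carries exactly a two-parameter family of special triads, and the canonical pair of the spherical theory is joined by a second pair.

The result has definite limits. It is local in the space of connections and uses analyticity in $x$. It concerns closed slices, whereas [2] uses asymptotically flat ones. It describes a sector of complex gravity, and we have not imposed reality conditions on the nonspherical modes. The orderings of section 6 are nonlocal. For a local point-split ordering we have established only the leading semiclassical equation. Theorem 3.1 itself is exact and involves no choice of ordering.

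## Appendix

We prove (4.8). Let $A=A_*$ and $M=M_*$. Use $y$ as the curve parameter, and let a prime denote $d/dy$. In this appendix $r,a,b,m$ are background quantities, and $R$ is the field called $r$ in (4.4). Since $dy=a\,du$,

$$b'=-2r_u,\qquad m=1-b+b' .$$

We write $\simeq$ for equality up to terms of third order in $\varphi$ and terms of second order with zero mean on the sphere.

By Lemma 4.1, $Y=y+\varphi+O(\varphi^2)$, and the remainder has zero mean. By (4.3), $\xi=\bar\eth\varphi/2b+O(\varphi^2)$. Dipoles satisfy

$$\eth\bar\eth\varphi=-2\varphi,\qquad\langle\eth\varphi\,\bar\eth\varphi\rangle=2\langle\varphi^2\rangle,$$

and $\langle\eth\xi\rangle=0$ holds exactly. Hence $\eth\xi\simeq-\varphi/b$ and $\xi\eth Y\simeq\varphi^2/b$. With $\eta:=\varphi'+\varphi/b$, (4.3) gives

$$kf'=\frac{Y'}{1+\eth\xi+\xi\eth Y}\simeq1+\eta+\frac{\varphi\eta-\varphi^2}b,\qquad
\beta\simeq b+b'\varphi+\Big(\frac{b''}2-\frac mb\Big)\varphi^2 .$$

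All first-order terms have zero mean. Thus $S_M$ has no linear term, and $e=1/a+O(\varphi^2)$. Since the integrand is stationary in $e$, we may put $e=1/a$.

The first equation of (4.4) now reads $a(R)=a\,kf'$. Using $a_r=-b/r^2$ and $a_{rr}=6M/r^4$, we find

$$R\simeq r-\frac{ar^2}b\,(kf'-1)+\frac{3Ma^2r^2}{b^3}\,\eta^2 .$$

The quadratic part of the integrand $(3M-\langle R\beta\rangle)/a$ is therefore the mean of

$$\mathcal L_2=-\frac{3Mar^2}{b^2}\eta^2+\frac{r^2}b(1+b')\,\varphi\eta-\Big(\frac{r^2}b+\frac ra\Big(\frac{b''}2-\frac mb\Big)\Big)\varphi^2 .$$

We claim that

$$\mathcal L_2=-\frac{3M}{ab^2}\Big[\Big(ar\eta-\frac{bb'}{2ar}\varphi\Big)^2+\Big(b-1-\frac{b'}2\Big)\varphi^2\Big]+(C\varphi^2)',\qquad C=\frac{r^2}{2b}-\frac{rb'}{2a}.\tag{A.1}$$

To check this, write $(C\varphi^2)'=2C\varphi\eta+(C'-2C/b)\varphi^2$ and use the following consequences of (2.7):

$$\frac{3M}{ab}=\frac{r^2}b+\frac ra,\qquad\Big(\frac{r^2}b\Big)'=-\frac{3Mb'}{ab^2},\qquad\Big(\frac ra\Big)'=-\frac{3Mb'}{2a^3r^2}.$$

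The $\eta^2$ terms agree at once. The coefficient of $\varphi\eta$ on the right of (A.1) is

$$\frac{3Mb'}{ab}+2C=\frac{r^2}b(1+b').$$

In the coefficient of $\varphi^2$ the terms in $b'^2$ cancel. What remains is

$$\frac{3M(1-b)}{ab^2}-\frac{rb''}{2a}-\frac{r^2}{b^2}+\frac{rb'}{ab}=-\frac{r^2}b-\frac ra\Big(\frac{b''}2-\frac mb\Big),$$

as required.

Finally, integrate the mean of (A.1) over one period, and substitute $dy=a\,du$ and $b'=-2r_u$. The result is $-3M\mathcal J[\varphi]$. □
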